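\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\ONE}{\mathbf 1}

\title{Inversion of noisy Radon transform at the exact minimax rates by rank thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimax risk for recovering a function on the ball from its noisy Radon transform is determined up to constants, for all $L^p$ losses ($1\le p\le\infty$) and all polynomial Besov classes $B^{s,0}_{r,q}$ with $r\ge1$ and $s>(d+1)(1/r-1/p)_+$. One needlet estimator, which depends neither on the class nor on $p$, attains all these rates. The same problem is solved for the standard Besov classes, where the edge effect at $p>4$ is shown to disappear.
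\end{abstract}

\section{Introduction}

In tomography one wishes to reconstruct a function on the unit ball of $\bR^d$ from noisy measurements of its integrals over hyperplanes. The Singular Value Decomposition (SVD) of the Radon transform handles the $L^2$ loss well. Other losses call for localized building blocks, and the boundary of the ball then starts to play a role.

Kerkyacharian, Kyriazis, Le Pennec, Petrushev and Picard \cite{KKLPP} used the needlets of \cite{PX} for this purpose. They bounded the $L^p$ risk of a linear estimator over balls of $B^{s,0}_{p,\infty}$, a Besov space defined by polynomial approximation. At noise level $\eps$ their rate is $\eps^{s/(s+d-1/2)}$ for $p\le4$ and $\eps^{s/(s+d-2/p)}$ for $p>4$, with logarithmic factors at $p=4$ and $p=\infty$. The estimator is tuned to $s$, $p$ and the radius. The same bounds follow by embedding for the standard Besov spaces.

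The strongest later result known to us is due to Kerkyacharian, Le Pennec and Picard \cite{KLP}. They thresholded the needlet coefficients and found the minimax power of $\eps$ over $B^{s,0}_{r,q}$. For $p=\infty$ their bounds match, with an estimator designed for that loss. For every finite $p$ their upper and lower bounds differ by a power of $\log(1/\eps)$, and they regard some logarithmic loss as inherent in adaptation. When $r<p$, their upper bound also requires $s>(d+1)/r-1/2$.

We carry out two studies. The first closes the logarithmic gap for every $p$ and removes the additional condition on $s$. It shows that adaptation costs only a constant, and that the same estimator can serve all losses, the uniform one included. It also exhibits two logarithmic regimes caused by the geometry of the ball. They occur when all the layers between the interior and the boundary are equally hard to estimate.

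The second study concerns the standard Besov spaces, with no condition on the function at the boundary. We again find the exact rates and attain them adaptively. For $p>4$ they improve the bounds of \cite{KKLPP} by a power of $\eps$. They have the form familiar from problems without boundary: see \cite{KT,Don,AM} for tomography, \cite{DJKP} for the critical logarithm in direct estimation, and \cite{JP} for exact adaptation under the $L^2$ loss when a wavelet--vaguelette decomposition is available.

Both estimators compare the $k$th largest of $N$ coefficients with a multiple of $\sqrt{\log(2eN/k)}$. Such thresholds come from false discovery rate and penalization methods \cite{ABDJ,JP,BLT}. We take the decision separately at each rank, so a large coefficient may be discarded while a smaller one is kept. Schmidt-Hieber \cite{SH} observed that simultaneous adaptation in $p$ calls for reducing large coefficients. He achieved it for H\"older balls in the direct model and left more general classes open.

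Section 2 recalls the model and the SVD. Section 3 describes the thresholding rule and the two estimators. The risk bounds are stated and proved in Section 4, and specialized to fan beam tomography in Section 5. Three technical proofs are deferred to the appendix, Section 6.

\section{The model and the SVD of the Radon transform}

Throughout, $d\ge2$, $B^d$ is the closed unit ball, $\|\cdot\|_p$ is the norm of $L^p(B^d,dx)$ and $|\cdot|_p$ is the (quasi-)norm of $\ell^p$. The letter $c$ denotes positive constants which may change from line to line, and $A\sim B$ means $c^{-1}A\le B\le cA$.

\subsection{Observations}

For $\mathbf n\in\bS^{d-1}$ and $|t|\le1$, let $Rf(\mathbf n,t)$ be the integral of $f$ over $\{x\in B^d:\langle x,\mathbf n\rangle=t\}$. Put $d\mu=(1-t^2)^{-(d-1)/2}d\mathbf n\,dt$ and write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. As in \cite{KKLPP}, we observe
\[
dY=Rf\,d\mu+\eps\,dW,
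\]
where $W$ is the Gaussian white noise of $L^2(\mu)$ and $\eps$ is known.

Let $\Pi_n$ be the space of polynomials of degree at most $n$, let $\cV_k=\Pi_k\ominus\Pi_{k-1}$ in $L^2(B^d)$, and let $L_k$ be the orthogonal projector onto $\cV_k$, with kernel $L_k(x,y)$. By \cite[Theorem 2.1]{KKLPP} there are orthonormal bases $(f_{k,i})_i$ of $\cV_k$ and an orthonormal system $(g_{k,i})$ in $L^2(\mu)$ with
\[
Rf_{k,i}=\lambda_kg_{k,i},\qquad \lambda_k^2=\frac{2^d\pi^{d-1}}{(k+1)\cdots(k+d-1)}\sim(k+1)^{1-d}.
\]
Observing $Y$ is therefore equivalent to observing
\begin{equation}\label{seq}
Y_{k,i}=\lambda_k\langle f,f_{k,i}\rangle+\eps Z_{k,i},\qquad Z_{k,i}\ \text{i.i.d.}\ N(0,1).
\end{equation}
For $f\in L^1\setminus L^2$ we take (\ref{seq}) as the definition of the model. The Kullback divergence between the laws associated with $f,g\in L^2$ is $\|R(f-g)\|_\mu^2/(2\eps^2)$.

\subsection{Estimation of smooth linear functionals}

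The operator $\cD=-\mathrm{div}\big((I-xx^T)\nabla\big)$ is symmetric on $C^\infty(B^d)$ and acts on $\cV_k$ as multiplication by $k(k+d)$. For $\phi\in C^\infty(B^d)$, the norms $\|L_k\phi\|_2$ decay faster than any power of $k$, and $\sum_kL_k\phi=\phi$ uniformly \cite[Sections 1 and 2.4]{KPX}. Hence
\[
\widehat\theta(\phi)=\sum_{k,i}\lambda_k^{-1}\langle\phi,f_{k,i}\rangle Y_{k,i}
\]
is Gaussian, with mean $\langle f,\phi\rangle$ and variance $\eps^2\sum_k\lambda_k^{-2}\|L_k\phi\|_2^2$.

\begin{lemma}\label{lem:spec}
Let $K\ge d$ be an integer, $n\ge1$, $\phi\in C^\infty(B^d)$ and $U=(n^{-2}\cD)^K\phi$. Then
\[
\sum_k\lambda_k^{-2}\|L_k\phi\|_2^2\le cn^{d-1}(\|\phi\|_2^2+\|U\|_2^2),\qquad
\|RU\|_\mu^2\le cn^{1-d}(\|\phi\|_2^2+\|U\|_2^2).
\]
\end{lemma}

\begin{proof}
We have $\|L_kU\|_2^2\sim(k/n)^{4K}\|L_k\phi\|_2^2$. For $k\le n$ use $\lambda_k^{-2}\le cn^{d-1}$ and $\lambda_k^2(k/n)^{4K}\le cn^{1-d}$. For $k>n$ use $\lambda_k^{-2}\le cn^{d-1}(k/n)^{4K}$ and $\lambda_k^2\le cn^{1-d}$.
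\end{proof}

\section{Rank thresholding estimators built upon the SVD}

\subsection{The thresholding rule}\label{rule}

Fix $u\ge1$, the order of the moment of the loss to be controlled, and set $\kappa^2=12u+4$. Suppose that $y=\theta+\sigma z\in\bR^n$, where $z$ is centered Gaussian with covariance at most the identity. Given $N\ge n$, put
\[
\Lambda_k=\kappa\sqrt{\log(2eN/k)},\qquad 1\le k\le n.
\]
Denote by $x_1^*\ge x_2^*\ge\cdots$ the ordered absolute values of the coordinates of a vector $x$, ties being broken by the index. The estimator $\widehat\theta$ \emph{keeps the coordinate of $y$ of rank $k$ if $y_k^*>4\sigma\Lambda_k$, and replaces it by $0$ otherwise.}

Its error is controlled by the signal and by the noise, in all norms at once.

\begin{lemma}\label{lem:rule}
On the event $\Omega=\{z_k^*\le\Lambda_k\ \text{for all}\ k\}$ we have, for all $1\le r\le\infty$ and $0<\tau<\infty$,
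\[
|\widehat\theta-\theta|_r\le5|\theta|_r,\qquad
|\widehat\theta-\theta|_\tau\le c_\tau\sigma N^{1/\tau},\qquad
|\widehat\theta-\theta|_\infty\le5\sigma\Lambda_1 .
\]
Moreover $\big(\bE|\widehat\theta-\theta|_\infty^u\ONE_{\Omega^c}\big)^{1/u}\le c\sigma\Lambda_1N^{-3}$.
\end{lemma}

\begin{proof}
Let $k'=\lceil k/2\rceil$. Then $y_k^*\le\theta_{k'}^*+\sigma z_{k'}^*$ and $\Lambda_{k'}\le2\Lambda_k$. On $\Omega$, a coordinate which is kept thus satisfies $y_k^*\le\theta^*_{k'}+y_k^*/2$, that is, $y_k^*\le2\theta_{k'}^*$. Each $k'$ comes from at most two values of $k$. Hence $|\widehat\theta|_r\le4|\theta|_r$, which gives the first bound.

A discarded coordinate of rank $k$ has modulus at most $4\sigma\Lambda_k$, so $|\widehat\theta-y|_\tau\le4\sigma|\Lambda|_\tau$ always holds, for $0<\tau\le\infty$. On $\Omega$ we also have $|y-\theta|_\tau\le\sigma|\Lambda|_\tau$. The next two bounds follow, since $|\Lambda|_\tau^\tau\le\kappa^\tau N\int_0^1\log^{\tau/2}(2e/x)\,dx$ for finite $\tau$.

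If $z_k^*>\Lambda_k$, some signed sum of $k$ coordinates of $z$ exceeds $k\Lambda_k$. There are at most $(2eN/k)^k$ such sums, each of variance at most $k$. As $k\log(2eN/k)$ increases on $[1,N]$,
\[
\bP(\Omega^c)\le\sum_{k\le n}(2eN/k)^{k(1-\kappa^2/2)}\le N(2eN)^{-6u-1}\le N^{-6u}.
\]
Finally $|\widehat\theta-\theta|_\infty\le\sigma(4\Lambda_1+|z|_\infty)$ and $\bE|z|_\infty^{2u}\le c\Lambda_1^{2u}$. The Cauchy--Schwarz inequality gives the last claim.
\end{proof}

We apply this rule to two systems of functions, referred to as case N (needlets) and case P (piecewise polynomials). In both, the index set $\chi_j$ of level $j\ge0$ is divided into layers $\chi_{j,m}$, $0\le m\le\bar m(j)$. Indices of different levels are regarded as distinct. We put
\[
v_{j,m}=2^{-jd-m},\qquad
\|x\|_{j,p}=\Big(\sum_mv_{j,m}\sum_{\xi\in\chi_{j,m}}|x_\xi|^p\Big)^{1/p},\qquad
\|x\|_{j,\infty}=\max_{\xi\in\chi_j}|x_\xi|.
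\]

\subsection{Needlets and their layers}\label{needlets}

Let $\Phi\in C^\infty$ be supported in $[1/2,2]$ and positive on $(1/2,2)$, with $\sum_{j\ge0}\Phi^2(2^{-j}t)=1$ for $t\ge1$. Let $\chi_j$ and $(\omega_\xi)$ be the nodes and weights of the cubature formula of \cite[Proposition 3.1]{KKLPP}. The lifted nodes $(\xi,\sqrt{1-|\xi|^2})$ are the centers of disjoint caps of $\bS^d$ of radius $\sim2^{-j}$. The needlets are
\[
\psi_{j,\xi}=\sqrt{\omega_\xi}\sum_k\Phi(2^{-j}k)L_k(\cdot,\xi),\qquad\xi\in\chi_j.
\]
We use the following facts from \cite{PX}, \cite[Section 3]{KPX} and \cite[Theorem 3.2]{KKLPP}. Together with the normalized constant function, the needlets form a tight frame of $L^2$ with bound $1$. The frame expansion of $f\in L^1$, summed level by level, converges to $f$ in $L^1$. With $W_j(\xi)=2^{-j}+\sqrt{1-|\xi|^2}$,
\begin{equation}\label{synth}
\Big\|\sum_{\xi\in\chi_j}x_\xi\psi_{j,\xi}\Big\|_p\le c\,\Big|\big(x_\xi(2^{-jd}W_j(\xi))^{1/p-1/2}\big)_\xi\Big|_p,\qquad1\le p\le\infty.
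\end{equation}

In case N we set $\bar m(j)=j$ and
\[
\chi_{j,m}=\{\xi\in\chi_j:2^{-m-1}<\sqrt{1-|\xi|^2}\le2^{-m}\},\qquad m<j.
\]
The remaining nodes form $\chi_{j,j}$. For $\xi\in\chi_{j,m}$ we put $h_\xi=v_{j,m}^{1/2}\psi_{j,\xi}$ and $\tilde h_\xi=v_{j,m}^{-1/2}\psi_{j,\xi}$. We denote by $f_{-1}$ the mean value of $f$.

\subsection{Piecewise polynomials}

For the standard Besov spaces we use local polynomial projectors, in the spirit of \cite{DP}, with smooth kernels supported inside the ball. Fix an integer $\nu\ge1$. For the multi-indices $|\gamma|<\nu$, choose $\varphi_\gamma\in C^\infty$ with compact support in the open unit ball such that $\int\varphi_\gamma(x)x^{\gamma'}dx=\ONE_{\gamma=\gamma'}$ for $|\gamma'|<\nu$.

For each half-open dyadic cube $Q$ of side $2^{-j}$ meeting $B^d$, pick $x_Q\in Q\cap B^d$ and let $z_Q=(1-2^{-j})x_Q$. The ball of center $z_Q$ and radius $2^{-j}$ lies in $B^d$. The operator
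\[
T_Qf(x)=\sum_{|\gamma|<\nu}\big\langle f,2^{jd}\varphi_\gamma(2^j(\cdot-z_Q))\big\rangle\,(2^j(x-z_Q))^\gamma
\]
reproduces $\Pi_{\nu-1}$. Let $Q'$ be the parent of $Q$, with $T_{Q'}=0$ if $j=0$. Define $\tilde h_{Q,\gamma}$ and $h_{Q,\gamma}$ by
\[
(T_Qf-T_{Q'}f)(x)=\sum_{|\gamma|<\nu}\langle f,\tilde h_{Q,\gamma}\rangle(2^j(x-z_Q))^\gamma,\qquad
h_{Q,\gamma}(x)=(2^j(x-z_Q))^\gamma\ONE_Q(x).
\]
In case P there is a single layer: $\bar m(j)=0$, and $\chi_j=\chi_{j,0}$ is the set of pairs $\xi=(Q,\gamma)$. We put $f_{-1}=0$.

\subsection{The estimators}

Write $E_n(f,r)=\inf_{P\in\Pi_n}\|f-P\|_r$, and let $\omega_r^\nu(f,t)$ be the usual modulus of smoothness of order $\nu$ in $L^r(B^d)$. When $r=\infty$, $f$ is understood to be continuous. Put $\theta_\xi=\langle f,\tilde h_\xi\rangle$ and $y_\xi=\widehat\theta(\tilde h_\xi)$. The next proposition, proved in the appendix, contains all that we need about the two systems.

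\begin{proposition}\label{prop:sys}
In both cases the following hold for $1\le p,r\le\infty$.
\begin{enumerate}
\item[(i)] $\#\chi_{j,m}\le c2^{jd-m}$, and $f=f_{-1}+\sum_{j\ge0}\sum_{\xi\in\chi_j}\theta_\xi h_\xi$ in $L^1$.
\item[(ii)] $\|\sum_{\xi\in\chi_j}x_\xi h_\xi\|_p\le c\|x\|_{j,p}$.
\item[(iii)] The Gaussian vector $(y_\xi)_{\xi\in\chi_{j,m}}$ has mean $(\theta_\xi)$ and covariance at most $\sigma_{j,m}^2I$, where
\[
\sigma_{j,m}=c_*\eps\,2^{j(d-1/2)+m/2}
\]
and $c_*$ depends only on the system.
\item[(iv)] $\|\theta\|_{j,r}\le c\|f\|_r$. For $j\ge1$, $\|\theta\|_{j,r}\le cE_{2^{j-1}}(f,r)$ in case N and $\|\theta\|_{j,r}\le c\,\omega_r^\nu(f,2^{-j})$ in case P.
\end{enumerate}
\end{proposition}

Apply the rule of \S\ref{rule} to each vector $(y_\xi)_{\xi\in\chi_{j,m}}$, with $\sigma=\sigma_{j,m}$ and $N=N_{j,m}=\max(\#\chi_{j,m},2^{jd-m})$. This yields coefficients $\widehat\theta_\xi$. Let $\widehat f_{-1}=\widehat\theta(1/|B^d|)$ in case N and $\widehat f_{-1}=0$ in case P, and set
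\begin{equation}\label{estim}
\widehat f=\widehat f_{-1}+\sum_{j\ge0}\sum_{\xi\in\chi_j}\widehat\theta_\xi h_\xi .
\end{equation}
The two estimators are denoted by $\widehat f^{\rm N}$ and $\widehat f^{\rm P}$. They depend only on the system, $\eps$ and $u$. We shall see that the series converges almost surely in $L^1$ for every $f$ considered below. Where it diverges we put $\widehat f=0$.

\section{The risk of the estimators}

\subsection{The two scales of Besov spaces}

For $s>0$, $1\le r\le\infty$ and $0<q\le\infty$, the polynomial and the standard Besov spaces on $B^d$ are given by
\begin{align*}
\|f\|_{B^{s,0}_{r,q}}&=\|f\|_r+\big|(2^{js}E_{2^j}(f,r))_{j\ge0}\big|_q,\\
\|f\|_{B^{s}_{r,q}}&=\|f\|_r+\big|(2^{js}\omega^\nu_r(f,2^{-j}))_{j\ge0}\big|_q\qquad(s<\nu).
\end{align*}
The first is the space used in \cite{KKLPP,KLP}, up to equivalence of norms, and it contains the second. The balls of radius $M$ are written $B^{s,0}_{r,q}(M)$ and $B^s_{r,q}(M)$.

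\subsection{Matching upper and lower bounds}

For $1\le p\le\infty$ put $\Delta=1/r-1/p$ and
\[
\alpha_1=\frac{s}{s+d-\frac12},\quad
\alpha_2=\frac{s-2\Delta}{s+d-\frac2r},\quad
\alpha_3=\frac{s-(d+1)\Delta}{s+d-\frac{d+1}r},\quad
\alpha_4=\frac{s-d\Delta}{s+d-\frac12-\frac dr},
\]
with the conventions $\alpha_3=1$ if $p\le\frac{d+1}d$ and $\alpha_4=1$ if $p\le\frac{2d}{2d-1}$. With $\alpha$ as in the theorems below, we write
\[
\delta=\eps/M,\qquad\ell=\log_2(1/\delta),\qquad\beta_0=\Big(\frac1p-\frac{1-\alpha}q\Big)_+ .
\]

\begin{theorem}\label{thm:N}
Let $1\le p,r\le\infty$, $0<q\le\infty$ and $s>(d+1)\Delta_+$. Put $\alpha=\min(\alpha_1,\alpha_2,\alpha_3)$ and
\[
\beta=\begin{cases}
0&\text{if }\alpha<\alpha_3\text{ and }\alpha_1\ne\alpha_2,\\
\beta_0&\text{if }\alpha_1=\alpha_2\text{ and }r\ne4,\\
\alpha/4&\text{if }r=p=4,\\
\alpha/2&\text{if }\alpha=\alpha_3<\alpha_2,\\
\alpha/2+\beta_0&\text{if }\alpha=\alpha_3=\alpha_2 .
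\end{cases}
\]
Let $\Theta=B^{s,0}_{r,q}(M)$ and $\widehat f=\widehat f^{\rm N}$. There are $c,\delta_0>0$, independent of $\eps$ and $M$, such that for $\delta\le\delta_0$
\begin{equation}\label{main}
c^{-1}M\delta^\alpha\ell^\beta\le\inf_{\tilde f}\sup_{f\in\Theta}\bE\|\tilde f-f\|_p
\le\sup_{f\in\Theta}\big(\bE\|\widehat f-f\|_p^u\big)^{1/u}\le cM\delta^\alpha\ell^\beta,
\end{equation}
where the infimum is over all estimators.
\end{theorem}

\begin{theorem}\label{thm:P}
Let $1\le p,r\le\infty$, $0<q\le\infty$ and $d\Delta_+<s<\nu$. Then (\ref{main}) holds with $\Theta=B^s_{r,q}(M)$, $\widehat f=\widehat f^{\rm P}$, $\alpha=\min(\alpha_1,\alpha_4)$ and
\[
\beta=\begin{cases}
0&\text{if }\alpha_1<\alpha_4,\\
\alpha/2&\text{if }\alpha_1>\alpha_4,\\
\alpha/2+\beta_0&\text{if }\alpha_1=\alpha_4 .
\end{cases}
\]
\end{theorem}

\noindent\textit{Remarks}:
\begin{itemize}
\item The five cases of Theorem~\ref{thm:N} are exclusive and exhaustive; see \S\ref{zones}.
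\item With $u=1$, one estimator is optimal for $\bE\|\cdot\|_p$ for all $s,r,q,M$ and $p$ together. Any choice $u\ge p$ covers the risk $\bE\|\cdot\|_p^p$ used in \cite{KKLPP,KLP}.
\item For $r=p$ and $q=\infty$, Theorem~\ref{thm:N} gives the bounds of \cite[Theorem 4.3]{KKLPP} without knowledge of $s$ or $M$. It lowers the factor $\ell^{1/4}$ found there at $p=4$ to the optimal $\ell^{\alpha/4}$.
\item The exponent $\alpha$ in Theorem~\ref{thm:N}, and the full rate for $p=\infty$, are due to \cite{KLP}. For $p<\infty$, the bounds stated there for $(\bE\|\cdot\|_p^p)^{1/p}$ correspond to $\beta=0$ from below and $\beta=(p+\alpha)/2$ from above.
\item For $r=p<\infty$, Theorem~\ref{thm:P} gives the rate $\delta^{s/(s+d-1/2)}$ whatever $p$ is. The elbow at $p=4$ therefore belongs to the polynomial scale and is absent from the standard one.
\item The lower restriction on $s$ is necessary for uniform consistency when $p\ge\frac{d+1}d$ in Theorem~\ref{thm:N}, and when $p\ge\frac{2d}{2d-1}$ in Theorem~\ref{thm:P}; see the end of \S\ref{lower}.
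\end{itemize}

\subsection{Classification of the parameters}\label{zones}

We prove the two theorems together. The estimators are equivariant under a common rescaling of $f$ and $\eps$, so we assume $M=1$ and $\eps=\delta$.

Let $(a_i,b_i)$, $i=1,\dots,4$, be the pairs $(d-\frac12,0)$, $(d,2)$, $(d,d+1)$, $(d-\frac12,d)$. Put $s_i=s-b_i\Delta$, $D_i=s+a_i-b_i/r$, and for $0\le t<1$
\[
w(t)=\frac1p-\frac{1-t}r,\qquad F_i(t)=ta_i-(1-t)s-b_iw(t)=D_it-s_i .
\]
For the indices occurring in the theorem at hand, $s_i>0$ and $\alpha_i=s_i/\max(D_i,s_i)$. So $F_i(t)$ has the sign of $t-\alpha_i$. Also $0<\alpha\le\alpha_1<1$, and
\begin{equation}\label{diffs}
F_2-F_1=t/2-2w,\qquad F_3-F_2=-(d-1)w,\qquad F_4-F_1=-dw .
\end{equation}
We write $a,b,D,F,s_*,\alpha_*$ for the quantities of index $3$ in case N and of index $4$ in case P. Thus, at level $j$, the largest $\sigma_{j,m}$ is $c_*\delta2^{ja}$ and the smallest $v_{j,m}$ is $2^{-jb}$.

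By (\ref{diffs}), $w(\alpha)\le0$ if and only if $\alpha=\alpha_*$. Further, $w(\alpha)=0$ if and only if $\alpha=\alpha_3=\alpha_2$ (case N) or $\alpha_4=\alpha_1$ (case P). If $\alpha_1=\alpha_2$ in case N, then $w(\alpha_1)=\alpha_1/4>0$, so $F_3(\alpha_1)<0$ and $\alpha=\alpha_1<\alpha_3$. In that situation $1/p=(1-\alpha)/r+\alpha/4$. Hence $1<p<\infty$, and $r=4$ forces $p=4$. Conversely $r=p=4$ gives $\alpha_1=\alpha_2$. We are left with five zones:
\begin{center}
\begin{tabular}{lll}
(a)&$w(\alpha)>0$, and $\alpha_1\neq\alpha_2$ if in case N&$\beta=0$\\
(b)&case N, $\alpha_1=\alpha_2$, $r\ne4$&$\beta=\beta_0$\\
(c)&case N, $r=p=4$&$\beta=\alpha/4$\\
(d)&$w(\alpha)<0$, or $p=\infty$&$\beta=\alpha/2$\\
(e)&$w(\alpha)=0$ and $p<\infty$&$\beta=\alpha/2+\beta_0$.
\end{tabular}
\end{center}
Here we used that $w\le0$ and $\beta_0=0$ when $p=\infty$. Finally we set
\[
X_{j,m}=(j-m)D_1+mD_2-\ell .
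\]
Note that $D_1>3/2$, that $D_1,D_2\ge s$, and that $D_1=D_2$ only for $r=4$.

\subsection{Proof of the upper bounds}

In zone (b) the layers will be added by means of the following form of the $J$-method of real interpolation \cite[Chapter 3]{BL}. A proof is given in the appendix.

\begin{lemma}\label{lem:sum}
Let $\eta>0$ and $1/p_\pm=1/p\pm\eta\in(0,1)$. If $\|g_m\|_{p_\pm}\le x_m4^{\mp m\eta}$ for all $m\ge0$ and both signs, then $\|\sum_m|g_m|\|_p\le c|x|_p$.
\end{lemma}

Let $f\in\Theta$ and
\[
\rho_j=2^{-j}+\sup_{i\ge0}2^{-|i-j|}2^{is}\|\theta\|_{i,r}.
\]
Then $\|\theta\|_{j,r}\le\rho_j2^{-js}$ and $1/2\le\rho_{j+1}/\rho_j\le2$. By Proposition~\ref{prop:sys}(iv), $|\rho|_q\le c$. H\"older's inequality gives, for $p<\infty$ and any fixed $C$,
\begin{equation}\label{rhosum}
\sum_{j\le C\ell}\rho_j^{(1-\alpha)p}\le c\,\ell^{\beta_0p}.
\end{equation}

Let $\Omega_{j,m}$ be the event of Lemma~\ref{lem:rule} for the layer $\chi_{j,m}$. Put
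\[
e_\xi=(\widehat\theta_\xi-\theta_\xi)\ONE_{\Omega_{j,m}}\quad(\xi\in\chi_{j,m}),\qquad
G_{j,m}=\sum_{\xi\in\chi_{j,m}}e_\xi h_\xi,\qquad G_j=\sum_mG_{j,m}.
\]
The rest of the error comes from $\widehat f_{-1}$ and from the events $\Omega_{j,m}^c$. By Lemma~\ref{lem:rule} and Proposition~\ref{prop:sys}(ii), the sum of the uniform norms of these terms has $L^u(\bP)$ norm at most
\[
c\delta+c\sum_{j,m}\sigma_{j,m}\sqrt{j+1}\,N_{j,m}^{-3}\le c\delta\sum_j(j+1)^{3/2}2^{jd-3j(d-1)}\le c\delta .
\]
The same lemma gives, for every outcome,
\begin{equation}\label{ends}
\|e\|_{j,r}\le5\rho_j2^{-js},\qquad\|e\|_{j,\infty}\le c\delta\sqrt{j+1}\,2^{ja},
\end{equation}
and, since $v_{j,m}N_{j,m}\sim4^{-m}$,
\begin{equation}\label{noise}
\Big(v_{j,m}\sum_{\xi\in\chi_{j,m}}|e_\xi|^\tau\Big)^{1/\tau}\le c_\tau\sigma_{j,m}4^{-m/\tau},\qquad0<\tau<\infty .
\end{equation}
In particular $\sum_j\|G_j\|_1<\infty$, and (\ref{estim}) converges almost surely. It remains to prove the deterministic inequality $\|\sum_jG_j\|_p\le c\delta^\alpha\ell^\beta$. Proposition~\ref{prop:sys}(ii) will be used without further mention.

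Let $0<t<1$ and $w(t)>0$. We apply H\"older's inequality on a layer, between the exponent $r$ with weight $1-t$ and the exponent $\tau=t/w(t)$ with weight $t$:
\begin{equation}\label{dense}
\|G_{j,m}\|_p\le c(\rho_j2^{-js})^{1-t}\sigma_{j,m}^t4^{-mw(t)}
\le c\rho_j^{1-t}\delta^t2^{(j-m)F_1(t)+mF_2(t)} .
\end{equation}
If $w(\alpha)>0$, we use this with $t=\alpha\pm\eta$ for a small fixed $\eta>0$ and keep the better bound:
\begin{equation}\label{dense2}
\|G_{j,m}\|_p\le c\,\delta^\alpha\rho_j^{1-\alpha}\,2^{(j-m)F_1(\alpha)+mF_2(\alpha)}\,2^{-\eta|X_{j,m}-\log_2\rho_j|}.
\end{equation}
Since $\rho_j\le c$, estimate (\ref{dense}), and hence (\ref{dense2}), also holds with $1$ in place of $\rho_j$.

Now let $0\le t<1$ and $w(t)\le0$, so that $p\ge r/(1-t)$. All weights are at least $2^{-jb}$. Therefore $\|e\|_{j,p}\le2^{-jbw(t)}\|e\|_{j,r/(1-t)}$, and (\ref{ends}) yields
\begin{equation}\label{sparse}
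\|G_j\|_p\le c2^{-jbw(t)}\|e\|_{j,r}^{1-t}\|e\|_{j,\infty}^t\le c(\delta\sqrt{j+1})^t2^{jF(t)} .
\end{equation}

\medskip\noindent\textit{Zone (a).} We sum (\ref{dense2}), with $1$ in place of $\rho_j$, over the variables $j-m$ and $m$. In case P we have $m=0$ and $F_1(\alpha)=0$, and the sum is at most $c\delta^\alpha$. In case N one of $F_1(\alpha),F_2(\alpha)$ is zero and the other is negative. We sum first over the variable whose coefficient is zero, using the factor $2^{-\eta|X_{j,m}|}$. What remains is a convergent geometric series, and we again obtain $c\delta^\alpha$.

\medskip\noindent\textit{Zone (b).} Here $F_1(\alpha)=F_2(\alpha)=0$ and $1<p<\infty$. Replacing $p$ by $p_\pm$ adds $\pm\eta$ to $w$. For small $\eta$, the only effect on (\ref{dense}) and (\ref{dense2}) is a factor $4^{\mp m\eta}$. So Lemma~\ref{lem:sum} applies to $g_m=\sum_{j\ge m}|G_{j,m}|$ with
\[
x_m=c\delta^\alpha\sum_{j\ge m}\rho_j^{1-\alpha}2^{-\eta|X'_{j,m}|},\qquad X'_{j,m}=X_{j,m}-\log_2\rho_j .
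\]
We have $X'_{j+1,m}-X'_{j,m}\ge D_1-1>1/2$, so $\sum_j2^{-\eta|X'_{j,m}|}\le c$. By H\"older's inequality,
\[
|x|_p^p\le c\delta^{\alpha p}\sum_j\rho_j^{(1-\alpha)p}\sum_{m\le j}2^{-\eta|X'_{j,m}|}.
\]
The inner sum is bounded, because $X'_{j,m}$ is affine in $m$ with slope $D_2-D_1\ne0$. For $j>2\ell/s$ we have $X'_{j,m}\ge js/2-c$, so these levels contribute a bounded amount to the double sum. By (\ref{rhosum}), $|x|_p\le c\delta^\alpha\ell^{\beta_0}$.

\medskip\noindent\textit{Zone (c).} By (\ref{noise}) with $\tau=4$, each of the $j+1$ layers contributes at most $c(\delta2^{j(d-1/2)})^4$ to $\|e\|_{j,4}^4$. Together with (\ref{ends}) this gives
\[
\|G_j\|_4\le c\min\big(\delta(j+1)^{1/4}2^{j(d-1/2)},\,2^{-js}\big).
\]
We split the sum at the real number $J\sim\ell$ defined by $\delta\ell^{1/4}2^{JD_1}=1$, and obtain $c2^{-Js}=c(\delta\ell^{1/4})^\alpha$.

\medskip\noindent\textit{Zone (d).} Here $F(t)=D(t-\alpha)$ with $D>0$, and $w\le0$ near $\alpha$. Define $J\sim\ell$ by $\delta\sqrt\ell\,2^{JD}=1$. Use (\ref{sparse}) with $t=\alpha+\eta$ for $j\le J$, and with $t=\alpha-\eta$ for $j>J$. Each of the two sums is at most $c(\delta\sqrt\ell)^t2^{JD(t-\alpha)}=c(\delta\sqrt\ell)^\alpha$.

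\medskip\noindent\textit{Zone (e).} The identities $w(\alpha)=F(\alpha)=0$ mean that $r=(1-\alpha)p$ and $\alpha=s/(s+a)$. Let $J=\ell/s_*$. By (\ref{sparse}) with $t=0$, $\sum_{j>J}\|G_j\|_p\le c2^{-Js_*}=c\delta$. For the other levels we argue pointwise, as in Hedberg's inequality \cite{Hed}. Put $H=\max_{j\le J}2^{js}|G_j|$. By (\ref{ends}),
\[
\sum_{j\le J}|G_j|\le\sum_{j\le J}\min\big(c\delta\sqrt\ell\,2^{ja},\,2^{-js}H\big)\le c(\delta\sqrt\ell)^\alpha H^{1-\alpha}.
\]
By (\ref{ends}) and (\ref{rhosum}),
\[
\|H^{1-\alpha}\|_p^p=\|H\|_r^r\le\sum_{j\le J}2^{jsr}\|G_j\|_r^r\le c\sum_{j\le J}\rho_j^r\le c\,\ell^{\beta_0p}.
\]
The upper bounds are proved. \qed

\subsection{Proof of the lower bounds}\label{lower}

We use test functions with disjoint supports, so that the losses coming from different levels add up exactly. Introduce the coordinates
\[
x=\cos\vartheta\,\frac{(y,1)}{\sqrt{1+|y|^2}},\qquad0<\vartheta<1,\quad y\in(0,1)^{d-1}.
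\]
For $j\ge1$ and $0\le m\le j$, cut the box $\{2^{-m-1}<\vartheta<2^{-m}\}$ into open cubes of side $2^{-j-1}$ in the variables $(\vartheta,y)$. Their images in $B^d$ are called cells and form a family $\cC_{j,m}$. Its cardinality is $2^{jd-m+d-1}$, a multiple of $4$. The following proposition is proved in the appendix.

\begin{proposition}\label{prop:bumps}
Given $s>0$, there are $C^\infty$ functions $U_Q$, compactly supported in the cells $Q\in\cC_{j,m}$, with the following properties.
\begin{enumerate}
\item[(i)] $\|U_Q\|_p\sim v_{j,m}^{1/p}$ for $1\le p\le\infty$, and $\sigma_{j,m}\|RU_Q\|_\mu\le c\eps$.
\item[(ii)] Let $f=\sum_jf_j$ be a finite sum, where $f_j$ is a linear combination of the $U_Q$ of level $j$. Then $\|f\|_{B^{s,0}_{r,q}}\le c\,|(2^{js}\|f_j\|_r)_j|_q$. The same bound holds for $\|f\|_{B^s_{r,q}}$ if only cells with $m=0$ are used.
\end{enumerate}
\end{proposition}

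The statistical ingredient is Fano's inequality, applied to a prior with one spike in each of several independent blocks (see \cite{Joh} for such priors).

\begin{lemma}\label{lem:fano}
Let $\cF_1,\dots,\cF_I$ be finite sets of bounded functions, all these functions having mutually disjoint supports. Assume that $n_i=\#\cF_i\ge4$, and that $\|g\|_p\ge\Gamma_i>0$ and $\|Rg\|_\mu^2\le\frac12\eps^2\log n_i$ for $g\in\cF_i$. Then for any estimator $\tilde f$ there is $f\in\cF_1+\dots+\cF_I$ with $\bE\|\tilde f-f\|_p\ge|\Gamma|_p/8$.
\end{lemma}

\begin{proof}
Draw $g_i\in\cF_i$ uniformly and independently, and let $f=\sum_ig_i$. Let $S_i$ be the union of the supports of the members of $\cF_i$. Let $\tilde g_i\in\cF_i$ be closest to $\tilde f$ in $L^p(S_i)$, and put $A_i=\{\tilde g_i\ne g_i\}$. On $A_i$ we have $\|\tilde f-f\|_{L^p(S_i)}\ge\Gamma_i/2$.

Condition on the $g_{i'}$, $i'\neq i$. Each of the $n_i$ possible laws has Kullback divergence at most $\frac14\log n_i$ from the law associated with $f-g_i$. Fano's inequality gives
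\[
\bP(A_i)\ge1-\frac14-\frac{\log2}{\log n_i}\ge\frac14 .
\]
This settles $p=\infty$. For $p<\infty$, the variable $V=\sum_i\Gamma_i^p\ONE_{A_i}/|\Gamma|_p^p$ lies in $[0,1]$, so $\bE V^{1/p}\ge\bE V\ge1/4$. As $\|\tilde f-f\|_p\ge\frac12|\Gamma|_pV^{1/p}$, the average risk is at least $|\Gamma|_p/8$.
\end{proof}

To a group of $n\ge4$ cells of $\cC_{j,m}$ we attach the set of functions $c_0\sigma_{j,m}\sqrt{\log n}\,U_Q$. For every small enough constant $c_0$ it satisfies the condition on $\|Rg\|_\mu$ in Lemma~\ref{lem:fano}. A \emph{configuration} consists of $k$ disjoint groups of $n$ cells of $\cC_{j,m}$. If $g$ is a sum of one function from each group, then $2^{js}\|g\|_r\sim c_0P$ and $\|g\|_p\sim c_0T$, where
\[
P=2^{js}\sigma_{j,m}\sqrt{\log n}\,(kv_{j,m})^{1/r},\qquad T=\sigma_{j,m}\sqrt{\log n}\,(kv_{j,m})^{1/p}.
\]
We shall superpose configurations located in disjoint regions, in such a way that Proposition~\ref{prop:bumps}(ii) bounds the Besov norm by $cc_0$. For small $c_0$ all the functions obtained lie in $\Theta$. Lemma~\ref{lem:fano} then bounds the minimax risk from below by a constant times the $\ell^p$ norm of the numbers $T$.

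The \emph{dense configuration} at $(j,m)$ divides all of $\cC_{j,m}$ into groups of four. Then $kv_{j,m}\sim4^{-m}$, and
\begin{equation}\label{confd}
P\sim2^{X_{j,m}},\qquad T\sim P\,2^{-(j-m)s_1-ms_2}\sim\delta^\alpha P^{1-\alpha}2^{(j-m)F_1(\alpha)+mF_2(\alpha)} .
\end{equation}

A \emph{sparse configuration} of level $j\ge4$ has $m=\bar m(j)$, $n=\lfloor2^{j/2}\rfloor$ and $1\le k\le2^{j/2}$. Its cells are taken from the shell $2^{-j-1}<\vartheta<2^{-j}$ in case N, and from the shell $2^{-j-1}<\vartheta-\frac12<2^{-j}$ in case P. The shell contains $2^{(j+1)(d-1)}\ge kn$ cells, and shells of different levels are disjoint. When $\alpha=\alpha_*$ we have $s_*=\alpha D$, so
\begin{equation}\label{confs}
P\sim\delta\sqrt j\,2^{jD}k^{1/r},\qquad T\sim\delta\sqrt j\,2^{j(D-s_*)}k^{1/p}\sim(\delta\sqrt j)^\alpha P^{1-\alpha}k^{w(\alpha)} .
\end{equation}
In what follows $\delta$ is small enough.

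\medskip\noindent\textit{Zone (a).} If $\alpha=\alpha_1$, take the dense configuration with $m=0$ and $j=\lfloor\ell/D_1\rfloor$. Otherwise we are in case N with $\alpha=\alpha_2$, and we take $m=j=\lfloor\ell/D_2\rfloor$. Either way $P\sim1$ and $T\sim\delta^\alpha$.

\medskip\noindent\textit{Zones (b) and (c).} Let $\zeta=\ell^{-1/q}$ in (b) and $\zeta=\ell^{-1/4}$ in (c). For each $0\le m\le\ell/(2D_2)$, take the dense configuration at $(j(m),m)$, where
\[
j(m)=m+\big\lfloor(\ell+\log_2\zeta-mD_2)/D_1\big\rfloor>m .
\]
These configurations occupy disjoint regions, and their number is $\sim\ell$. By (\ref{confd}), each has $P\sim\zeta$ and $T\sim\delta^\alpha\zeta^{1-\alpha}$.

In (b) we have $D_1\ne D_2$, so each level is used a bounded number of times, and the Besov norm is at most $cc_0\zeta\ell^{1/q}=cc_0$. In (c) all the $j(m)$ coincide, and the norm is at most $cc_0\zeta\ell^{1/4}=cc_0$. The lower bound is of order $\delta^\alpha\zeta^{1-\alpha}\ell^{1/p}$. This is the claim in (c), and in (b) when $\beta_0>0$. When $\beta_0=0$ in (b), the first configuration of zone (a) gives $\delta^\alpha$.

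\medskip\noindent\textit{Zone (d).} Take one sparse configuration with $k=1$ and $j=\lfloor J\rfloor$, where $\delta\sqrt\ell\,2^{JD}=1$. By (\ref{confs}), $P\sim1$ and $T\sim(\delta\sqrt\ell)^\alpha$. This also covers zone (e) when $\beta_0=0$.

\medskip\noindent\textit{Zone (e), $\beta_0>0$.} Here $r<p<\infty$. Let $\zeta=\ell^{-1/q}$ and consider the levels
\[
\frac{\ell}{D+1/(3r)}\le j\le\frac{\ell}{D+1/(4r)} .
\]
Their number is $\sim\ell$, and they satisfy $2^{j/4}\le(\delta2^{jD})^{-r}\le2^{j/3}$. Hence $\big(\zeta/(\delta\sqrt\ell\,2^{jD})\big)^r$ lies in $[1,2^{j/3}]$. Let $k_j$ be its integer part, and take at each such level a sparse configuration with $k=k_j$. Then $P\sim\zeta$ and, since $w(\alpha)=0$, $T\sim(\delta\sqrt\ell)^\alpha\zeta^{1-\alpha}$. The Besov norm is at most $cc_0$, and the lower bound is of order $(\delta\sqrt\ell)^\alpha\zeta^{1-\alpha}\ell^{1/p}=(\delta\sqrt\ell)^\alpha\ell^{\beta_0}$.

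Theorems~\ref{thm:N} and \ref{thm:P} are proved. \qed

\medskip\noindent\textit{Remark}: Suppose that $0<s\le b\Delta$ and $p\ge b/a$. Attach to a single sparse group the functions $c_02^{jb/p}U_Q$. They belong to $\Theta$ and have $L^p$ norm $\sim c_0$. For any $\delta$, Lemma~\ref{lem:fano} applies to them once $j$ is so large that $2^{jb/p}\le\delta\sqrt j\,2^{ja}$. So the minimax risk does not tend to zero.

\section{Consequences for fan beam tomography}

For $d=2$, $\mu$ is the uniform measure in the two angles of a fan beam scanner \cite[Section 5]{KKLPP}. The table gives the rates for $r=p$ and $q=\infty$. The first column of rates is the bound of \cite{KKLPP}, which is stated there for both scales.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
&\text{linear needlet bound}&\text{minimax on }B^{s,0}_{p,\infty}&\text{minimax on }B^s_{p,\infty}\\\hline
1\le p<4&\delta^{\frac s{s+3/2}}&\delta^{\frac s{s+3/2}}&\delta^{\frac s{s+3/2}}\\
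p=4&\delta^{\frac s{s+3/2}}\,\ell^{1/4}&(\delta\ell^{1/4})^{\frac s{s+3/2}}&\delta^{\frac s{s+3/2}}\\
4<p<\infty&\delta^{\frac s{s+2-2/p}}&\delta^{\frac s{s+2-2/p}}&\delta^{\frac s{s+3/2}}\\
p=\infty&\delta^{\frac s{s+2}}\,\ell^{1/2}&(\delta\ell^{1/2})^{\frac s{s+2}}&(\delta\ell^{1/2})^{\frac s{s+3/2}}
\end{array}
\]
For a Lipschitz image and the uniform loss on the closed disk, the exponent thus passes from $1/3$ to $2/5$.

A piecewise constant image such as the Logan--Shepp phantom has bounded variation, and so belongs to $B^1_{1,\infty}$. For $p>1$ this class falls outside the upper bounds of \cite{KLP}, which would require $s>5/2$. Theorem~\ref{thm:P} with $\nu\ge2$ gives the minimax rates over its balls:
\[
\delta^{2/5}\quad(1\le p<\tfrac53),\qquad\delta^{2/5}\ell^{4/5}\quad(p=\tfrac53),\qquad(\delta\sqrt\ell)^{4/p-2}\quad(\tfrac53<p<2).
\]
These statements concern rates only. The threshold constants were chosen to keep the proofs short, and we have not tested the estimators numerically.

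\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:sys}}

\textit{Case N.} The caps around the lifted nodes of $\chi_{j,m}$ are disjoint, have measure $\sim2^{-jd}$, and lie within distance $c2^{-m}$ of the equator. This gives the cardinality bound. The expansion in (i) is the frame expansion. Since $2^{-jd}W_j(\xi)\sim v_{j,m}$ on $\chi_{j,m}$, (ii) is (\ref{synth}).

The polynomial $\phi=\sum_{\xi\in\chi_{j,m}}x_\xi\tilde h_\xi$ has degree less than $2^{j+1}$. By the tight frame property, $\|\phi\|_2^2\le v_{j,m}^{-1}|x|_2^2$. So the variance of $\sum x_\xi y_\xi=\widehat\theta(\phi)$ is at most $c\eps^22^{j(d-1)}2^{jd+m}|x|_2^2$, which is (iii).

Let $r'$ be conjugate to $r$. The $h_\xi$ of level $j\ge1$ are orthogonal to every $P\in\Pi_{2^{j-1}}$. Thus, by (ii),
\[
\sum_mv_{j,m}\sum_{\xi\in\chi_{j,m}}\theta_\xi x_\xi=\Big\langle f-P,\sum_{\xi\in\chi_j}x_\xi h_\xi\Big\rangle\le c\|f-P\|_r\|x\|_{j,r'} .
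\]
The same holds for all $j\ge0$ with $P=0$, and (iv) follows by duality.

\medskip\noindent\textit{Case P.} The cardinality bound and (ii) hold because the cubes are disjoint and $|h_{Q,\gamma}|\le c\ONE_Q$.

Let $V_Q$ be the intersection of $B^d$ with the ball of center $x_Q$ and radius $C2^{-j}$. For $C=C(d)$ large enough, it contains $Q\cap B^d$ and the balls used to define $T_Q$ and $T_{Q'}$. The sets $V_Q$ of one level are convex and have bounded overlap, and each contains a ball of radius $2^{-j}$. As $|z_Q-z_{Q'}|\le c2^{-j}$, the monomials attached to $Q'$ are combinations of those attached to $Q$ with bounded coefficients. Hence $\tilde h_{Q,\gamma}$ is smooth and supported in $V_Q$, and its derivatives of order $i$ are bounded by $c_i2^{j(d+i)}$.

The sum of the levels $j\le J$ in (i) telescopes to $\sum_Q\ONE_QT_Qf$, over the cubes of level $J$. These operators are uniformly bounded on $L^1$. They are local and reproduce constants, so they converge uniformly to $f$ when $f$ is continuous. Then (i) follows by density.

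For $\phi=\sum_{\xi\in\chi_j}x_\xi\tilde h_\xi$, the derivative bounds and the bounded overlap give
\[
\|\phi\|_2^2+\|(4^{-j}\cD)^d\phi\|_2^2\le c2^{jd}|x|_2^2 .
\]
Lemma~\ref{lem:spec} with $n=2^j$ yields (iii).

Finally $2^{-jd/r}|\theta_{Q,\gamma}|\le c\|f-P\|_{L^r(V_Q)}$ for $P=0$, and for every $P\in\Pi_{\nu-1}$ when $j\ge1$. The choice $P=0$ gives the first part of (iv). By the Johnen--Scherer theorem \cite{JS}, there is $g$ with
\[
\|f-g\|_r+2^{-j\nu}\|\nabla^\nu g\|_r\le c\,\omega_r^\nu(f,2^{-j}).
\]
By the Bramble--Hilbert lemma \cite[Lemma 4.3.8]{BS}, some $P_Q\in\Pi_{\nu-1}$ satisfies
\[
\|g-P_Q\|_{L^r(V_Q)}\le c2^{-j\nu}\|\nabla^\nu g\|_{L^r(V_Q)},
\]
where $c$ is independent of $Q$ in view of the shape of $V_Q$. Taking $P=P_Q$ and the $\ell^r$ norm over $Q$ proves the rest of (iv). \qed

\subsection{Proof of Lemma~\ref{lem:sum}}

Extend $g=\sum_m|g_m|$ by zero to $\bR^d$, and let $g^*$ be its decreasing rearrangement. For $k\in\mathbb Z$, H\"older's inequality bounds the mean of $g$ over any set of measure $4^{-k}$ by
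\[
\sum_m\min_\pm4^{k/p_\pm}\|g_m\|_{p_\pm}\le4^{k/p}\sum_mx_m4^{-\eta|k-m|}.
\]
The same bound therefore holds for $g^*(4^{-k})$. Since $\|g\|_p^p\le3\sum_k4^{-k}g^*(4^{-k})^p$, Young's inequality for sequences concludes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:bumps}}

In the coordinates of \S\ref{lower} we have $dx\sim\vartheta\,d\vartheta\,dy$, so a cell of $\cC_{j,m}$ has measure $\sim v_{j,m}$. Writing $\cD$ in polar coordinates and substituting $|x|=\cos\vartheta$ gives
\[
-\cD=\partial_\vartheta^2+\big(\cot\vartheta-(d-1)\tan\vartheta\big)\partial_\vartheta+\frac1{\cos^2\vartheta}\,\Delta_{\bS^{d-1}} .
\]
Fix an integer $K\ge d$ with $2K>s$, and a nonzero $\phi\in C_c^\infty((0,1)^d)$. Let $\phi_Q$ be the copy of $\phi$ on the cell $Q\in\cC_{j,m}$ obtained by translation and dilation in $(\vartheta,y)$. We set
\[
U_Q=(4^{-j}\cD)^K\phi_Q .
\]
On $Q$ we have $2^{-j-1}\le\vartheta\le1$. Hence, in the dilated variables, the coefficients of $4^{-j}\cD$ and their derivatives of any given order are bounded independently of $j$, $m$ and $Q$. It follows that
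\begin{equation}\label{bumpsup}
|U_Q|+|(4^{-j}\cD)^KU_Q|\le c\ONE_Q .
\end{equation}
This gives $\|U_Q\|_p\le cv_{j,m}^{1/p}$. Lemma~\ref{lem:spec} gives $\|RU_Q\|_\mu^2\le c2^{-j(d-1)}v_{j,m}\le c\eps^2\sigma_{j,m}^{-2}$.

For the lower bound on the norm, note that $\|\phi_Q\|_2^2\sim v_{j,m}$ and
\[
\langle\cD\phi_Q,\phi_Q\rangle=\int\big(|\nabla\phi_Q|^2-\langle x,\nabla\phi_Q\rangle^2\big)dx\ge\int(\partial_\vartheta\phi_Q)^2dx\ge c^{-1}4^jv_{j,m}.
\]
Jensen's inequality, applied to the spectral decomposition of $\cD$, gives
\[
\langle U_Q,\phi_Q\rangle\ge\|\phi_Q\|_2^2\Big(\frac{4^{-j}\langle\cD\phi_Q,\phi_Q\rangle}{\|\phi_Q\|_2^2}\Big)^K\ge c^{-1}v_{j,m}.
\]
As $|\phi_Q|\le c\ONE_Q$, H\"older's inequality yields $\|U_Q\|_p\ge c^{-1}v_{j,m}^{1/p}$. This proves (i).

For (ii) we need the Jackson inequality (cf.\ \cite{Xu})
\begin{equation}\label{jackson}
E_{2^i}(g,r)\le c4^{-iK}\|\cD^Kg\|_r,\qquad g\in C^\infty(B^d),\quad1\le r\le\infty ,
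\end{equation}
which can be seen as follows. For each $C^\infty$ function $\Psi$ supported in $[1/2,2]$, the operators $\sum_k\Psi(2^{-i}k)L_k$ are bounded on $L^r$ uniformly in $i$ \cite[Section 2.1]{KPX}. By the Banach--Steinhaus theorem, the bound is uniform over any family of such $\Psi$ that is bounded in $C^\infty$. The functions $\Psi_i(t)=\Phi^2(t)\big(t(t+d2^{-i})\big)^{-K}$ form such a family. So $\|\sum_k\Phi^2(2^{-i}k)L_kg\|_r\le c4^{-iK}\|\cD^Kg\|_r$, and summing over the levels from $i$ on gives (\ref{jackson}).

The cells of one level are disjoint. Hence (\ref{bumpsup}) and (i) imply $\|\cD^Kf_j\|_r\le c4^{jK}\|f_j\|_r$, and therefore
\[
2^{is}E_{2^i}(f,r)\le c\sum_j2^{(i-j)s}\min\big(1,2^{-2K(i-j)}\big)\,2^{js}\|f_j\|_r .
\]
Since $0<s<2K$, the right side is a convolution with an exponentially decaying sequence, an operation bounded on $\ell^q$ for all $0<q\le\infty$. Also $\|f\|_r\le c\sup_j2^{js}\|f_j\|_r$. This proves the first claim of (ii).

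On $1/2\le\vartheta\le1$ the change of coordinates and its inverse have bounded derivatives of every order. So, if only cells with $m=0$ are used, then $\|\nabla^\nu f_j\|_r\le c2^{j\nu}\|f_j\|_r$, and
\[
\omega_r^\nu(f_j,2^{-i})\le c\min\big(1,2^{-\nu(i-j)}\big)\|f_j\|_r .
\]
Since $s<\nu$, the same convolution argument proves the second claim. \qed

\begin{thebibliography}{99}
\bibitem{ABDJ} F. Abramovich, Y. Benjamini, D. Donoho and I. Johnstone. Adapting to unknown sparsity by controlling the false discovery rate. \emph{Ann. Statist.} 34 (2006), 584--653.
\bibitem{AM} M. del \'Alamo and A. Munk. Total variation multiscale estimators for linear inverse problems. arXiv:1905.08515.
\bibitem{BLT} P. Bellec, G. Lecu\'e and A. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.} 46 (2018), 3603--3642.
\bibitem{BL} J. Bergh and J. L\"ofstr\"om. \emph{Interpolation Spaces}. Springer, 1976.
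\bibitem{BS} S. Brenner and L. R. Scott. \emph{The Mathematical Theory of Finite Element Methods}, 3rd ed. Springer, 2008.
\bibitem{DP} R. DeVore and V. Popov. Interpolation of Besov spaces. \emph{Trans. Amer. Math. Soc.} 305 (1988), 397--414.
\bibitem{Don} D. Donoho. Nonlinear solution of linear inverse problems by wavelet--vaguelette decomposition. \emph{Appl. Comput. Harmon. Anal.} 2 (1995), 101--126.
\bibitem{DJKP} D. Donoho, I. Johnstone, G. Kerkyacharian and D. Picard. Universal near minimaxity of wavelet shrinkage. In \emph{Festschrift for Lucien Le Cam}, Springer, 1997, 183--218.
\bibitem{Hed} L. I. Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.
\bibitem{JS} H. Johnen and K. Scherer. On the equivalence of the $K$-functional and moduli of continuity and some applications. In \emph{Lecture Notes in Math.} 571, Springer, 1977, 119--140.
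\bibitem{Joh} I. Johnstone. \emph{Gaussian Estimation: Sequence and Wavelet Models}. Book manuscript, Stanford University.
\bibitem{JP} I. Johnstone and D. Paul. Adaptation in some linear inverse problems. arXiv:1310.7149.
\bibitem{KKLPP} G. Kerkyacharian, G. Kyriazis, E. Le Pennec, P. Petrushev and D. Picard. Inversion of noisy Radon transform by SVD based needlets. \emph{Appl. Comput. Harmon. Anal.} 28 (2010), 24--45. Numbering as in arXiv:0809.3332.
\bibitem{KLP} G. Kerkyacharian, E. Le Pennec and D. Picard. Radon needlet thresholding. \emph{Bernoulli} 18 (2012), 391--433.
\bibitem{KT} A. Korostelev and A. Tsybakov. \emph{Minimax Theory of Image Reconstruction}. Springer, 1993.
\bibitem{KPX} G. Kyriazis, P. Petrushev and Y. Xu. Decomposition of weighted Triebel--Lizorkin and Besov spaces on the ball. \emph{Proc. London Math. Soc.} 97 (2008), 477--513.
\bibitem{PX} P. Petrushev and Y. Xu. Localized polynomial frames on the ball. \emph{Constr. Approx.} 27 (2008), 121--148.
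\bibitem{SH} J. Schmidt-Hieber. On an estimator achieving the adaptive rate in nonparametric regression under $L^p$-loss for all $1\le p\le\infty$. arXiv:1303.3118.
\bibitem{Xu} Y. Xu. Weighted approximation of functions on the unit sphere. \emph{Constr. Approx.} 21 (2005), 1--28.
\end{thebibliography}

\end{document}
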